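\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Global solutions of the Kuramoto-Sivashinsky equation]{A short proof of
global existence for the Kuramoto-Sivashinsky equation with one growing mode
per direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
Ambrose and Mazzucato proved that the two-dimensional Kuramoto-Sivashinsky
equation has global solutions for small even data when both periods slightly
exceed $2\pi$. We give a short, self-contained proof of their theorem. After one
explicit quadratic term is subtracted from the solution, each linearly growing
mode is seen to be damped by its own cube, and a single continuity argument
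bounds the solution for all time. The proof needs no symmetry and is the same in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the Kuramoto-Sivashinsky equation
\begin{equation}\label{KS}
\psi_t=\cL\psi-|\nabla\psi|^2,\qquad \cL=-\Delta^2-\Delta,
\end{equation}
on the periodic box $[0,L_1]\times\dots\times[0,L_d]$. The equation arose in the
study of chemical waves \cite{KT} and of flame fronts \cite{Siv}. Our interest
is in $d=2$, but we leave $d$ arbitrary since this costs nothing. Throughout,
$2\pi<L_j<4\pi$, and
\[
q_j=\frac{2\pi}{L_j},\qquad \varepsilon_j=q_j^2-q_j^4,\qquad
\varepsilon=\max_j\varepsilon_j .
\]
The number $\varepsilon_j>0$ is the linear growth rate of $e^{\pm iq_jx_j}$. It
is small exactly when $L_j$ is close to $2\pi$.

For $d=1$, solutions are global \cite{Tad} and their gradients stay bounded in
$L^2$ \cite{Good}, \cite{NST}. The cancellation in the energy estimate behind
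these results is lost when $d=2$. There, global solutions are known on thin
domains \cite{KM}, \cite{ST}, and for small data when no mode grows \cite{AM19}.
Ambrose and Mazzucato \cite{AM21} were the first to allow a growing mode in both
directions, taking $\varepsilon$ small and the data small and even. The recent
paper \cite{AMM} describes theirs as the only result of this kind, and we know
of no other proof of it.

The argument of \cite{AM21} divides the modes into three classes. The first two
harmonics in each direction solve a forced version of Goodman's toy model
\cite{Good}, which is controlled by a Lyapunov function. A further estimate
improves the bound on the second harmonics, and the other modes are estimated in
a weighted Wiener algebra. These pieces are coupled through eight forcing
functions and an iterative scheme, whose limit is taken by compactness. We keep
the function spaces, which go back to Duchon and Robert \cite{DR}, and reprove
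the few facts about them that we need. All the rest is replaced by one change of
variables and one continuity argument.

As usual we set the mean $\bar\psi$ aside. If $\PP_0f=f-\bar f$ and
$\phi=\PP_0\psi$, then \eqref{KS} is equivalent to
\begin{equation}\label{phiEq}
\phi_t=\cL\phi-\PP_0|\nabla\phi|^2
\end{equation}
together with $\bar\psi_t=-\overline{|\nabla\phi|^2}$. Let $p$ be the part of
$\phi$ made of growing modes, and let $z_1,\dots,z_d$ be its complex amplitudes.
We write
\[
\phi=p+h+v,\qquad\text{where}\qquad \cL h=\PP_0|\nabla p|^2 .
\]
This choice of $h$ has two effects. It removes the largest forcing term from the
equation for the decaying modes, and it produces in the equation for $z_j$ a
term $-\gamma_j|z_j|^2z_j$ with $\gamma_j\geq1/3$. It follows quickly that, for
small $\delta\geq\varepsilon^{1/2}$, a solution starting well inside the region
$|z_j|<6\delta$, $\|v\|<3\delta^2$ cannot leave it. In informal terms, the
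result is this.

\begin{theorem}\label{informal}
Let $\varepsilon$ be small. Suppose that the first harmonics of the initial data
are $O(\varepsilon^{1/2})$, that the second harmonics are $O(\varepsilon)$, and
that the remaining nonconstant part is $O(\varepsilon^{3/2})$ in an analytic
norm. Then \eqref{KS} has a solution for all $t\geq0$, which is analytic in space
and retains these three orders of magnitude.
\end{theorem}

The precise statement is Theorem \ref{main}. Its restriction to $d=2$ and even
data contains the main theorem of \cite{AM21}. That paper anticipates, without
proof, that both restrictions can be removed.

The change of variables is a classical device. The function $h$ is the slaved
second harmonic of Landau-Stuart theory \cite{Stu}, or equivalently the quadratic
approximation to a center manifold \cite{Carr}; see \cite{BHP} for rigorous
amplitude equations with quadratic nonlinearities. Bifurcations for equations of
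Kuramoto-Sivashinsky type have been studied by normal forms in \cite{KK}. The
work closest in method to ours is \cite{KZK}, which treats one space dimension by
combining normal forms with the self-consistent bounds of \cite{ZM}. Our
contribution is the observation that the explicit quadratic term alone proves the
theorem of \cite{AM21}. No invariant manifold has to be constructed, and no
result from the works cited above is used.

Section \ref{spaces} contains the linear estimates and the local theory. The
change of variables is made in Section \ref{change}, and the theorem is proved in
Section \ref{global}. Section \ref{conclusion} comments on the scope of the
argument.

\section{The Duchon-Robert spaces and local solutions}\label{spaces}

All functions on the box are real, and we expand them as
\[
f(x)=\sum_{k\in\mathbb{Z}^d}\hat f(k)\,e^{i(q_1k_1x_1+\dots+q_dk_dx_d)} .
\]
We put $|k|=|k_1|+\dots+|k_d|$ and denote the standard basis of $\mathbb{Z}^d$ by
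$e_1,\dots,e_d$. The projections onto the wavenumbers with $|k|=1$ and with
$|k|\geq2$ are $\PP_1$ and $\PP_{\geq2}$. The projection $\PP_*$ deletes the
wavenumbers $0$, $\pm e_j$ and $\pm2e_j$, for all $j$.

Fix $\rho>0$. For $m\in\{0,1\}$ and $T\geq0$, define
\begin{align*}
\|f\|_m&=\sum_k e^{\rho|k|}(1+|k|)^m|\hat f(k)|,\\
\|f\|_{m,T}&=\sum_k e^{\rho|k|}(1+|k|)^m\sup_{0\leq t\leq T}|\hat f(k,t)| .
\end{align*}
The corresponding Banach spaces are $B^m_\rho$ and $\cB^m_{\rho,T}$; in the
second, the Fourier coefficients are required to be continuous on $[0,T]$. If
$f\in\cB^m_{\rho,T}$, then $t\mapsto\|f\|_{m,t}$ is continuous on $[0,T]$ by
dominated convergence. Since $q_j\leq1$, the elements of $B^m_\rho$ are analytic
in the strip $\max_j|\operatorname{Im}x_j|<\rho$. The convolution formula,
together with $|\sum_jq_j^2k_jl_j|\leq|k||l|$ and
$e^{\rho|k+l|}\leq e^{\rho|k|}e^{\rho|l|}$, gives
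\begin{equation}\label{product}
\|\nabla f\cdot\nabla g\|_{0}\leq\|f\|_{1}\|g\|_{1},\qquad
\|\nabla f\cdot\nabla g\|_{0,T}\leq\|f\|_{1,T}\|g\|_{1,T}.
\end{equation}

From now on $\varepsilon\leq1/16$, so that $1-q_j^2=\varepsilon_j/q_j^2\leq1/4$.
The symbol of $\cL$ is $\sigma(k)=\mu-\mu^2$, where
$\mu=\sum_jq_j^2k_j^2\geq\frac34|k|$. If $|k|\geq2$, then $\mu\geq\frac32$ and
$\mu\geq\frac12(1+|k|)$, whence
\begin{equation}\label{symbol}
-\sigma(k)\geq\frac{\mu^2}{3}\geq\frac{(1+|k|)^2}{12}\geq\frac{1+|k|}{4}
\qquad(|k|\geq2).
\end{equation}

We read an equation $f_t=\cL f+g$, with $g\in\cB^0_{\rho,T}$, one Fourier
coefficient at a time. It is then equivalent to its mild form
\[
\hat f(k,t)=e^{\sigma(k)t}\hat f(k,0)+\int_0^te^{\sigma(k)(t-s)}\hat g(k,s)\,ds .
\]
For $|k|\geq2$ the integral has modulus at most
$\sup_s|\hat g(k,s)|/|\sigma(k)|$. Thus \eqref{symbol} yields, for every $T$,
\begin{equation}\label{linear}
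\|f\|_{1,T}\leq\|f(0)\|_1+4\|g\|_{0,T}\qquad\text{if } f=\PP_{\geq2}f .
\end{equation}

A \emph{mild solution} of \eqref{KS} or \eqref{phiEq} on $[0,T_*)$ is a solution
in this sense that belongs to $\cB^1_{\rho,T}$ for every $T<T_*$.

\begin{proposition}\label{local}
For each $\phi_0\in B^1_\rho$ of mean zero, \eqref{phiEq} has a unique mild
solution with $\phi(0)=\phi_0$ on a maximal interval $[0,T_*)$. If
$\|\phi(t)\|_1$ is bounded on this interval, then $T_*=\infty$.
\end{proposition}

\begin{proof}
Let $T\leq1$. Since $\sigma\leq1/4$, we have $e^{\sigma(k)t}\leq2$ on $[0,T]$. The
quantity $(1+|k|)\int_0^Te^{\sigma(k)s}\,ds$ is therefore at most $4T$ if
$|k|\leq1$. By \eqref{symbol} it is at most $\min\{(1+|k|)T,\,12/(1+|k|)\}$ if
$|k|\geq2$. In both cases it is at most $4\sqrt T$. Let $R>\|\phi_0\|_1$. By
\eqref{product}, the map
\[
\phi\mapsto e^{t\cL}\phi_0-\int_0^te^{(t-s)\cL}\,\PP_0|\nabla\phi(s)|^2\,ds
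\]
sends the closed ball of radius $3R$ in $\cB^1_{\rho,T}$ into that of radius
$2R+36R^2\sqrt T$, with Lipschitz constant $24R\sqrt T$. It is a contraction of
the first ball when $36R\sqrt T\leq1$. As $R$ may be arbitrarily large, two
solutions that agree at some time also agree shortly afterwards, and uniqueness
follows. As $T$ depends only on $R$, a bounded solution can be continued
indefinitely.
\end{proof}

\section{A quadratic change of variables}\label{change}

Let $\phi$ be the solution given by Proposition \ref{local}; its mean remains
zero. Set $z_j(t)=\hat\phi(e_j,t)$ and $\beta_j=1/(16q_j^2-4)\in(0,1/8]$, and
define
\begin{align*}
p&=\sum_j\left(z_je^{iq_jx_j}+\bar z_je^{-iq_jx_j}\right)=\PP_1\phi,\\
h&=\sum_j\beta_j\left(z_j^2e^{2iq_jx_j}+\bar z_j^2e^{-2iq_jx_j}\right),\\
v&=\phi-p-h ,
\end{align*}
where $\bar z_j$ is the complex conjugate of $z_j$. Note that $v=\PP_{\geq2}v$.
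The $j$th summand of $p$ depends on $x_j$ alone, so $|\nabla p|^2$ contains no
products of different directions. Since $\beta_j\sigma(2e_j)=-q_j^2$, we find
\begin{equation}\label{key}
\PP_0|\nabla p|^2
=-\sum_jq_j^2\left(z_j^2e^{2iq_jx_j}+\bar z_j^2e^{-2iq_jx_j}\right)=\cL h .
\end{equation}
These two terms cancel in \eqref{phiEq}, leaving $\phi_t=\cL p+\cL v-\PP_0N$ with
\[
N=|\nabla\phi|^2-|\nabla p|^2
=2\nabla p\cdot\nabla h+2\nabla p\cdot\nabla v+|\nabla(h+v)|^2 .
\]
Separating the wavenumbers $|k|=1$ from the others, we obtain
\begin{equation}\label{system}
\dot z_j=\varepsilon_jz_j-\hat N(e_j),\qquad v_t=\cL v-\PP_{\geq2}N-h_t .
\end{equation}

We examine the contributions of the three terms of $N$ to $\hat N(e_j)$. The
first contributes only through $e_j=-e_j+2e_j$, and gives exactly
\[
2(-iq_j\bar z_j)(2iq_j\beta_jz_j^2)=\gamma_j|z_j|^2z_j,\qquad
\gamma_j=\frac{q_j^2}{4q_j^2-1}\geq\frac13 .
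\]
The contribution of the second has modulus at most
\[
2\sum_{|l|=1}|\hat p(l)|\,|e_j-l|\,|\hat v(e_j-l)|\leq2\|v\|_1\max_n|z_n| ,
\]
and the third is estimated by \eqref{product}. Therefore
\begin{equation}\label{landau}
\dot z_j=\varepsilon_jz_j-\gamma_j|z_j|^2z_j+F_j,\qquad
|F_j|\leq2\|v\|_1\max_n|z_n|+\|h+v\|_1^2 .
\end{equation}

\section{Continuity argument and global existence}\label{global}

In this section $C$ denotes constants that depend only on $d$ and $\rho$. In
particular, they do not depend on $T$, on $\delta$, or on the periods.

\begin{proposition}\label{trap}
There is $\delta_*\in(0,1/4]$, depending only on $d$ and $\rho$, with the
following property. If $0<\delta\leq\delta_*$, and if $\phi_0$ has mean zero and
\begin{equation}\label{data}
\varepsilon\leq\delta^2,\qquad\|\PP_1\phi_0\|_1\leq\delta,\qquad
\|\PP_{\geq2}\phi_0\|_1\leq\delta^2,
\end{equation}
then $T_*=\infty$, and for every $T$,
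\begin{equation}\label{bounds}
\begin{gathered}
\|\PP_1\phi\|_{1,T}\leq C\delta,\qquad\|\PP_{\geq2}\phi\|_{1,T}\leq C\delta^2,\\
\|\PP_*\phi\|_{1,T}\leq\|\PP_*\phi_0\|_1+C\delta^3 .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We claim that, for all $T\in[0,T_*)$,
\begin{equation}\label{region}
\max_j|z_j(T)|<6\delta,\qquad\|v\|_{1,T}<3\delta^2 .
\end{equation}
At any fixed time,
\[
\|h\|_1=6e^{2\rho}\sum_j\beta_j|z_j|^2
\leq\Big(4e^{\rho}\sum_j|z_j|\Big)^2=\|p\|_1^2 .
\]
Hence \eqref{data} gives $|z_j(0)|\leq\delta$ and $\|v(0)\|_1\leq2\delta^2$, and
\eqref{region} holds at $T=0$.

Suppose that \eqref{region} first fails at $T\in(0,T_*)$. By continuity,
$|z_j|\leq6\delta$ on $[0,T]$ for all $j$, and $\|v\|_{1,T}\leq3\delta^2$. The
definitions of $p$, $h$ and $N$, together with \eqref{product}, then give
\begin{equation}\label{sizes}
\|p\|_{1,T}\leq C\delta,\qquad\|h+v\|_{1,T}\leq C\delta^2,\qquad
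\|N\|_{0,T}\leq C\delta^3 .
\end{equation}
By the first equation in \eqref{system}, $|\dot z_j|\leq C\delta^3$ on $[0,T]$.
The Fourier coefficients of $h_t$ are the numbers $2\beta_jz_j\dot z_j$ and their
conjugates, so $\|h_t\|_{0,T}\leq C\delta^4$. Applying \eqref{linear} to the
second equation in \eqref{system}, we get
\[
\|v\|_{1,T}\leq2\delta^2+C\delta^3<3\delta^2
\]
if $\delta_*$ is small. It is therefore the first inequality in \eqref{region}
that fails, and $|z_j(T)|=6\delta$ for some $j$. At time $T$, \eqref{landau} gives
\[
\frac{d}{dt}|z_j|
\leq\delta^2(6\delta)-\frac13(6\delta)^3+2(3\delta^2)(6\delta)+C\delta^4
=-30\delta^3+C\delta^4<0,
\]
again if $\delta_*$ is small. Then $|z_j|>6\delta$ just before time $T$, which is
a contradiction. The claim is proved.

Consequently \eqref{sizes} holds for every $T<T_*$. This gives the first two
bounds in \eqref{bounds}, and $T_*=\infty$ by Proposition \ref{local}. Finally,
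$\PP_*$ annihilates $p$, $h$ and $h_t$, so $w=\PP_*\phi=\PP_*v$ solves
$w_t=\cL w-\PP_*N$. The third bound follows from \eqref{linear} and
\eqref{sizes}.
\end{proof}

The precise form of Theorem \ref{informal} is obtained by taking $\delta$
proportional to $\varepsilon^{1/2}$.

\begin{theorem}\label{main}
Given $d\geq1$, $\rho>0$ and $M\geq1$, there are positive constants
$\varepsilon_*$ and $M'$, depending on nothing else, for which the following
holds. Let $\varepsilon<\varepsilon_*$, and let $\psi_0\in B^1_\rho$ have
arbitrary mean and satisfy, for $j=1,\dots,d$,
\begin{equation}\label{hyp}
|\hat\psi_0(e_j)|\leq M\varepsilon^{1/2},\qquad
|\hat\psi_0(2e_j)|\leq M\varepsilon,\qquad
\|\PP_*\psi_0\|_1\leq M\varepsilon^{3/2}.
\end{equation}
Then \eqref{KS} has a unique mild solution $\psi$ on $[0,\infty)$ with
$\psi(0)=\psi_0$. For every $t\geq0$, the function $\psi(t)$ is analytic in space
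with radius at least $\rho$, and it satisfies \eqref{hyp} with $M'$ in place of
$M$.
\end{theorem}

\begin{proof}
Put $\phi_0=\PP_0\psi_0$ and $\delta=4de^\rho M\varepsilon^{1/2}$, and take
$\varepsilon_*=(\delta_*/(4de^\rho M))^2$. Then $\delta\leq\delta_*$,
$\varepsilon\leq\delta^2$, $\|\PP_1\phi_0\|_1\leq\delta$, and
\[
\|\PP_{\geq2}\phi_0\|_1\leq(6de^{2\rho}+1)M\varepsilon\leq\delta^2 .
\]
By Propositions \ref{local} and \ref{trap}, equation \eqref{phiEq} has a unique
global mild solution $\phi$, and \eqref{bounds} gives the stated estimates. The
right-hand side of $\bar\psi_t=-\overline{|\nabla\phi|^2}$ is a bounded continuous
function of $t$, so the mean is determined for all time by integration. Then
$\psi=\bar\psi+\phi$ is the required solution. It is analytic because
$\psi(t)\in B^1_\rho$.
\end{proof}

We check that Theorem \ref{main} contains the main theorem of \cite{AM21}. There
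$d=2$, the space $B^1_\rho$ is the same as ours, and the data are even in each
variable. In the notation of that paper, $a_{n,0}=2\hat\psi(ne_1)$,
$a_{0,n}=2\hat\psi(ne_2)$ and $w=\PP_*\psi$, and the hypotheses at $t=0$ are
\begin{gather*}
a_{1,0}^2+a_{2,0}^2\leq\tfrac14M_{1,1}\varepsilon,\qquad
a_{0,1}^2+a_{0,2}^2\leq\tfrac14M_{1,2}\varepsilon,\\
|a_{2,0}|\leq\tfrac12M_{2,1}\varepsilon,\qquad
|a_{0,2}|\leq\tfrac12M_{2,2}\varepsilon,\qquad
\|w\|_1\leq\tfrac16M_3\varepsilon^{3/2}.
\end{gather*}
The constants $M_{1,j}$ and $M_{2,j}$ are explicit continuous functions of
$L_j>0$. The constant $M_3$ equals $12K_1K_2\max_jM_{1,j}^{1/2}M_{2,j}$, where
$K_2$ bounds the $B^0_\rho$ norms of eight explicit trigonometric polynomials and
$K_1$ is a supremum of $(1+|k|)/|\sigma(k)|$ over decaying modes. By
\eqref{symbol}, $K_1\leq4$. For fixed $\rho$, all five constants thus stay bounded
as $L_1,L_2\to2\pi$, and the hypotheses imply \eqref{hyp} with $M$ independent of
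$\varepsilon$. The conclusion in \cite{AM21} is the existence of a spatially
analytic mild solution on every interval $[0,T]$, with $\varepsilon_*$
independent of $T$. Theorem \ref{main} supplies it.

\begin{remark}
\begin{enumerate}
\item The data need not shrink with $\varepsilon$. Taking $\delta=\delta_*$ in
Proposition \ref{trap} gives a global solution whenever
$\varepsilon\leq\delta_*^2$ and $\|\PP_0\psi_0\|_1\leq\delta_*^2$.

\item Equation \eqref{KS} is invariant under each reflection $x_j\mapsto-x_j$. By
uniqueness, even data produce even solutions, as in \cite{AM21}.

\item The positivity of $\rho$ was used only to obtain analyticity. All the other
statements hold for $\rho=0$, with the same proofs.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{conclusion}

Global existence near the first instability comes down to two algebraic facts.
By \eqref{key}, the growing modes interact quadratically to produce only the mean
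and their own second harmonics. By \eqref{landau}, these harmonics act back on
the growing modes with a damping sign. The damping is strong enough that the
remainder $v$ need only be a small multiple of the square of the bound on the
amplitudes. This is why all decaying modes can be treated together, and why the
finer bound of order $\varepsilon^{3/2}$ is a consequence of the argument rather
than an ingredient. Like that of \cite{AM21}, the proof is perturbative, and it
gives no information about large periods or large data.

\end{document}
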